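\documentclass[aps,prb,onecolumn]{revtex4}

\usepackage{amsmath}

\begin{document}

\title{Threshold for exponential fluorescence decay in a biased lattice with
long-range correlated disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

We study analytically the fluorescence of excitons in a biased one-dimensional
lattice of $N$ sites whose random potential has a spectral density $S(k)\sim
1/k^{\alpha}$. Simulations of this model revealed an exponential decay at high
bias, which was associated with the range $\alpha>2$ [E.\ D\'{\i}az and F.\
Dom\'{\i}nguez-Adame, Phys.\ Rev.\ B \textbf{77}, 134201 (2008)]. We prove that
the decay becomes exponential as $N\to\infty$ if and only if $\alpha\geq1$.
This holds for any nonzero bias and magnitude of disorder, at any temperature
and for any strength of the intraband relaxation. The deviation from the
exponential law is of exact order $1/\ln N$ at $\alpha=1$, $N^{1-\alpha}$ for
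$1<\alpha<2$ and $1/N$ for $\alpha\geq2$. We obtain the leading correction to
the lifetime in all these cases, and to the whole decay curve when
$1\leq\alpha<2$. We also show that a resolved Wannier-Stark ladder in the
averaged absorption spectrum is neither necessary nor sufficient for
exponential decay.

\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Random potentials with spectral density $S(k)\sim1/k^{\alpha}$ have been widely
studied since de Moura and Lyra reported extended states in one-dimensional
(1D) lattices with $\alpha>2$.~\cite{Moura98} It was soon noticed that the
thermodynamic limit of this model is delicate, because at fixed variance the
potential becomes smoother as the system grows.~\cite{Kantelhardt00,Petersen13}
Santos Pires \emph{et al.}\ identified the mean square step of the potential
across one bond as the relevant measure of disorder. They found, numerically
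and by perturbation theory, that the localization length diverges already at
$\alpha=1$.~\cite{Pires19} The same exponent shows up in the spectral
function~\cite{Khan19} and in recent finite size scaling
studies.~\cite{Hetenyi26} These works deal with static properties of unbiased
lattices.

When a linear bias is applied, the model displays Bloch-like
oscillations~\cite{Adame03} and a Wannier-Stark ladder (WSL) in the absorption
spectrum.~\cite{Diaz06} Exciton relaxation in such chains is described by a
Pauli master equation.~\cite{Bednarz02,Vlaming07} D\'{\i}az and
Dom\'{\i}nguez-Adame solved it numerically for $\alpha=1$ and $\alpha=4$, and
reported decay curves at zero temperature for one value of the relaxation
rate.~\cite{Diaz08} At high bias the fluorescence decay was exponential for
$\alpha=4$ but not for $\alpha=1$. They took $\alpha=2$ as the dividing value
and explained the exponential law by the equal oscillator strengths of
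Wannier-Stark states. That law was derived for the infinite disorder-free
lattice only. Rigorous results on Stark localization are
available,~\cite{Sun25,Aloisio26} but we know of none on the radiative decay.

In this work we determine when the decay in the model of
Ref.~\onlinecite{Diaz08} is exponential. First, we bound the deviation from the
exponential law, integrated over all times, by two static properties of the
eigenstates [Eq.~(\ref{bound})]. The bound is valid for arbitrary site energies
and does not involve the temperature. Second, we prove that the deviation
vanishes in long chains if $\alpha\geq1$, and we find its size and shape
[Eqs.~(\ref{scaling}), (\ref{order}) and~(\ref{law})]. Third, we prove that no
single exponential describes the decay if $\alpha<1$ [Eq.~(\ref{nonexp})]. The
idea that the single-bond step controls the model is due to
Ref.~\onlinecite{Pires19}. Here it is turned into exact statements on the
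relaxation dynamics, without assuming weak disorder.

Section~\ref{model} defines the model. In Sec.~\ref{Pauli} we derive a sum rule
for the transition rates and the general bound. Section~\ref{biased} describes
the eigenstates of the biased lattice. The main results are obtained in
Secs.~\ref{finite} and~\ref{decay} for $\alpha\geq1$, and in Sec.~\ref{weak}
for $\alpha<1$. The absorption spectrum is discussed in Sec.~\ref{absorption},
and Sec.~\ref{conclusions} contains a summary.

\section{Model Hamiltonian}
\label{model}

The exciton moves on an open chain with an even number $N$ of sites,
\begin{equation}
\mathcal{H}=\sum_{n=1}^{N}V_n|n\rangle\langle n|-J\mathcal{T}\ ,\qquad
\mathcal{T}=\sum_{n=1}^{N-1}\Big(|n\rangle\langle n+1|+|n+1\rangle\langle n|\Big)\ ,
\label{hamiltonian}
\end{equation}
with $V_n=Un+\varepsilon_n$ and $U,J>0$. This is the Hamiltonian of
Ref.~\onlinecite{Diaz08}, up to a reflection of the chain and an energy shift
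by a multiple of $U$. The random potential is~\cite{Moura98}
\begin{equation}
\varepsilon_n=\sigma\sum_{k=1}^{N/2}\sqrt{2\rho_k}\,\cos(q_kn+\phi_k)\ ,\qquad
\rho_k=\frac{k^{-\alpha}}{\sum_{j=1}^{N/2}j^{-\alpha}}\ ,\qquad
q_k=\frac{2\pi k}{N}\ ,
\label{disorder}
\end{equation}
where $\sigma>0$, $\alpha\geq0$, and the phases $\phi_k$ are independent and
uniform in $[0,2\pi]$. Brackets $\langle\ldots\rangle$ denote the average over
them. Equation~(\ref{disorder}) defines a stationary, $N$-periodic sequence on
all the integers. Hereafter $U$ is the unit of energy and $z=2J/U$.

The mean square step of the potential is
\begin{equation}
\delta^2=\langle(\varepsilon_{n+1}-\varepsilon_n)^2\rangle
=4\sigma^2\sum_k\rho_k\sin^2(q_k/2)\ .
\label{delta}
\end{equation}
As $N\to\infty$, it tends to a positive constant for $\alpha<1$. It is of order
$1/\ln N$ for $\alpha=1$, of order $N^{1-\alpha}$ for $1<\alpha<3$, and
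$O(N^{-2}\ln N)$ for $\alpha\geq3$.

We need two standard inequalities. By Hoeffding's
inequality,~\cite{Hoeffding63} any sum $X$ of cosines with independent uniform
phases satisfies
\begin{equation}
\mathrm{Prob}(|X|>x)\leq2\exp\left(-x^2/4\langle X^2\rangle\right)\ .
\label{hoeffding}
\end{equation}
The dominated ergodic theorem~\cite{Wiener39} states that, for a stationary
sequence $X_n$ and $p>1$, the $p$th moment of $\sup_jj^{-1}\sum_{n=1}^j|X_n|$
is at most a constant times $\langle|X_1|^p\rangle$, the constant depending
only on $p$. Applying both to the steps of the potential we get
\begin{equation}
d_m\equiv\sup_{n\neq m}\frac{|\varepsilon_n-\varepsilon_m|}{|n-m|}\ ,\qquad
\langle d_m^{\,p}\rangle\leq C\delta^p\quad(p\geq1)\ .
\label{slope}
\end{equation}
Unless otherwise stated, $C$ and the constants in $O(\ldots)$ depend only on
upper bounds for $z$ and $\sigma$ and on the order of the moments involved.

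\section{Intraband relaxation}
\label{Pauli}

In this section the site energies $V_n$ are arbitrary. The levels $E_\mu$ of an
open chain are nondegenerate, and we label them in increasing order. The real
normalized eigenstates $\psi_\mu$ have oscillator strengths
$f_\mu=(\sum_n\psi_{\mu,n})^2$. The one-phonon transition rate from $\nu$ to
$\mu\neq\nu$ is~\cite{Bednarz02,Diaz08}
\begin{equation}
W_{\mu\nu}=\frac{W_0}{J}\,|E_\mu-E_\nu|
\left[\theta(E_\nu-E_\mu)+\frac{1}{e^{|E_\mu-E_\nu|/k_BT}-1}\right]
\mathcal{I}_{\mu\nu}\ ,\qquad
\mathcal{I}_{\mu\nu}=\sum_n\psi_{\mu,n}^2\psi_{\nu,n}^2\ ,
\end{equation}
where $\theta$ is the step function and $W_0,T\geq0$. We measure rates in units
of the monomer emission rate $\gamma$, and time in units of $1/\gamma$. After a
broadband pulse the populations $P_\mu=p_\mu/N$ obey
\begin{equation}
\dot p_\mu=-f_\mu p_\mu+\sum_\nu(W_{\mu\nu}p_\nu-W_{\nu\mu}p_\mu)\ ,\qquad
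p_\mu(0)=f_\mu\ .
\label{master}
\end{equation}
A bar denotes the mean over the states of one chain, $\overline
x=N^{-1}\sum_\mu x_\mu$, and $\|x\|_N^2=\overline{x^2}$. We define
\begin{equation}
g_\mu=f_\mu-1\ ,\qquad v=\overline{g^2}\ ,\qquad
\kappa_\mu=\langle\psi_\mu|\mathcal{T}|\psi_\mu\rangle\ .
\end{equation}
Completeness gives $\overline g=\overline\kappa=0$, so $v$ is the variance of
the oscillator strengths. The photon flux is $\Phi=\overline{fp}=-d\overline
p/dt$, and the normalized fluorescence is $I(t)=\Phi(t)/(1+v)$.

The rates obey a sum rule. The thermal terms cancel in $W_{\mu\nu}-W_{\nu\mu}$,
and $\sum_\nu E_\nu\psi_{\nu,n}^2=V_n$. Therefore
\begin{equation}
\sum_\nu(W_{\mu\nu}-W_{\nu\mu})
=\frac{W_0}{J}\sum_n\psi_{\mu,n}^2(V_n-E_\mu)=W_0\kappa_\mu\ .
\label{sumrule}
\end{equation}
They are also bounded independently of the potential. Since
$(V-E_\mu)\psi_\mu=J\mathcal{T}\psi_\mu$ has norm at most $2J$, we have
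$\sum_\nu(E_\nu-E_\mu)^2\mathcal{I}_{\mu\nu}\leq
\sum_n\psi_{\mu,n}^2[(V_n-E_\mu)^2+2J^2]\leq6J^2$. For any set $\mathcal{S}$ of
states other than $\mu$, the Cauchy-Schwarz inequality and $e^x-1\geq x$ then
give
\begin{equation}
\sum_{\nu\in\mathcal{S}}W_{\nu\mu}\leq
W_0\left(\sqrt{6\,\mathcal{I}_{\mathcal S}}+\frac{k_BT}{J}\,\mathcal{I}_{\mathcal S}\right)\ ,
\qquad
\mathcal{I}_{\mathcal S}=\sum_{\nu\in\mathcal{S}}\mathcal{I}_{\mu\nu}\leq1\ .
\label{escape}
\end{equation}

Every exciton eventually radiates. Indeed, for $W_0>0$ the lowest state, which
is nodeless and bright, can be reached from all others, while for $W_0=0$
states with $f_\mu=0$ are never populated. Hence $\int_0^\infty\Phi\,dt=1$, and
the lifetime
\begin{equation}
\tau\equiv\int_0^\infty I(t)\,dt=\frac{1}{1+v}
\label{tau}
\end{equation}
depends neither on $W_0$ nor on $T$.

We now show that the deviation from the monomer decay satisfies
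\begin{equation}
\frac{v}{1+v}\;\leq\;D\equiv\int_0^\infty|I(t)-e^{-t}|\,dt\;\leq\;15u^2\ ,
\qquad u=\|g\|_N+W_0\|\kappa\|_N\ .
\label{bound}
\end{equation}
The lower bound follows from~(\ref{tau}). For the upper bound we work with
$x_\mu=\sqrt{p_\mu}$, in the spirit of the relative entropy
method.~\cite{Michel05} We may assume $x_\mu>0$. Otherwise we start from
$p=1+(1-\eta)g$ and let $\eta\to0^+$ in the final estimate for $\Phi$. Let
$s=e^{-t/2}$, $y_\mu=x_\mu-s$ and
\begin{equation}
Y=\overline{y^2}\ ,\qquad Z=2s\overline y\ ,\qquad G=\overline{fy^2}\geq0\ ,\qquad
R=\frac1N\sum_{\mu,\nu}W_{\mu\nu}\frac{(x_\nu-x_\mu)^2}{x_\mu}\geq0\ .
\end{equation}
We divide~(\ref{master}) by $x_\mu$, sum over $\mu$, and use~(\ref{sumrule})
together with $x_\nu^2/x_\mu-x_\nu=(x_\nu-x_\mu)^2/x_\mu+x_\nu-x_\mu$. This
gives $2\,d\overline x/dt+\overline x=R-\overline{(g+W_0\kappa)y}$. Since
$\Phi=\overline{f(s+y)^2}$ and $Y=\overline p-2s\overline x+s^2$, it follows that
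\begin{subequations}
\begin{align}
\Phi-e^{-t}&=Z+2s\,\overline{gy}+G\ ,\label{ida}\\
\dot Y&=-G-sR+s\,\overline{(W_0\kappa-g)y}\ ,\label{idb}\\
\dot Z+Z&=sR-s\,\overline{(W_0\kappa+g)y}\ .\label{idc}
\end{align}
\end{subequations}
Initially $|y_\mu|\leq|g_\mu|$ and $\overline p=1$, so $-Z(0)=Y(0)\leq u^2$.
Equation~(\ref{idb}) implies $\dot Y\leq su\sqrt Y$. Thus $\sqrt Y\leq u(2-s)$
and $\int_0^\infty su\sqrt Y\,dt\leq3u^2$. Integrating~(\ref{idb})
and~(\ref{idc}) we find
\begin{equation}
\int_0^\infty(G+sR)\,dt\leq4u^2\ ,\qquad
\int_0^\infty|Z|\,dt\leq4u^2+\int_0^\infty sR\,dt\ .
\end{equation}
Then~(\ref{ida}) yields $\int_0^\infty|\Phi-e^{-t}|\,dt\leq14u^2$. Finally,
$\int_0^\infty|\Phi-I|\,dt=v/(1+v)\leq u^2$, which proves~(\ref{bound}).

\section{Biased system}
\label{biased}

According to~(\ref{bound}), we need $g_\mu$ and $\kappa_\mu$. The potential
$\varepsilon_n$ may be much larger than the level spacing, so we expand in its
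local slope $d_m$ instead of its magnitude.

Let $\mathcal{H}_0$ be the disorder-free Hamiltonian on the finite chain, on
the half-line $n\geq1$, or on the whole line. On the whole line its eigenstates
are the Bessel functions $\varphi_{m,n}=J_{n-m}(z)$, with energy $m$, $f=1$ and
$\kappa=0$.~\cite{Fukuyama73} In all three cases $|E_m^0-m|\leq z$ and
$E_{m+1}^0-E_m^0\geq1$. To see the latter for the finite chain, notice that
removing the last site or the first one gives two spectra which differ by a
unit shift, and both interlace the $E_m^0$. The half-line follows by taking
$N\to\infty$ in the min-max principle.

Fix $m$ and let $w$ be the diagonal operator $1+|n-m|$. On the circle
$|E-E_m^0|=1/2$ the resolvent $\mathcal{G}_0=(\mathcal{H}_0-E)^{-1}$ has norm
at most $2$. Writing $n-m=(\mathcal{H}_0-E)+(E-m)+z\mathcal{T}/2$ we obtain
$\|w\mathcal{G}_0\|\leq M\equiv4(1+z)$. Consider a bounded complex symmetric
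perturbation $B$, measured by the norm $|B|=\|Bw^{-1}\|$. If $|B|<1/(2M)$, the
resolvent $\mathcal{G}=\mathcal{G}_0(1+B\mathcal{G}_0)^{-1}$ exists on the
circle and $\|w\mathcal{G}\|\leq2M$. The circle then encloses one simple level
of $\mathcal{H}_0+B$. Its projector $\Pi=-(2\pi i)^{-1}\oint\mathcal{G}\,dE$ is
analytic in $B$,~\cite{Kato} and $\|w\Pi\|\leq M$. Since $\Pi=\Pi\Pi^{T}$, we
also have $\|w\Pi w\|\leq M^2$. Using $\sum_nw_n^{-2}<3$, we conclude that
\begin{equation}
f(B)=\sum_{n,n'}\Pi_{nn'}\ ,\qquad\kappa(B)=\mathrm{Tr}(\mathcal{T}\Pi)
\end{equation}
are analytic and bounded by $3M^2$. By Cauchy's estimates, the level, $\Pi$,
$f$ and $\kappa$ have first and second derivatives bounded by $C$ in the ball
$|B|\leq1/(4M)$.

We call $m$ \emph{regular\/} if $d_m\leq1/(8M)$, and take for $B$ the diagonal
operator $\varepsilon_n-\varepsilon_m$, so that $|B|\leq d_m$. Levels of the
finite chain never cross as $B$ is switched on. Hence the state constructed
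above is the $m$th eigenstate of $\mathcal{H}$. Let $\ell_m=\min(m,N+1-m)$ and
let the superscript $0$ refer to the finite disorder-free chain. We claim that
for regular $m$
\begin{subequations}
\label{local}
\begin{align}
g_m&=g_m^0+L_m+O(d_m^2+d_m/\ell_m)\ ,\\
\kappa_m&=\kappa_m^0+L'_m+O(d_m^2+d_m/\ell_m)\ ,\\
|E_m-m-\varepsilon_m|&+\|\psi_m-\varphi_m\|=O(d_m+1/\ell_m)\ ,
\label{localc}
\end{align}
\end{subequations}
with a suitable sign of $\psi_m$. Here $L_m$ and $L'_m$ are the terms of $f(B)$
and $\kappa(B)$ linear in $B$ on the whole line. Moreover, for every $m$, $L_m$
and $L'_m$ are $O(d_m)$, while $g_m^0$ and $\kappa_m^0$ are $O(1/\ell_m)$.

When $\ell_m$ is smaller than a fixed constant, these claims follow from the
bounds on the functions and their first derivatives. For larger $\ell_m$ we
start from the whole line and add the perturbation $B_0$ that cancels the bonds
$(0,1)$ and $(N,N+1)$. It satisfies $|B_0|\leq z/(2\ell_m)\leq1/(8M)$. The two
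outer pieces have no spectrum between $z$ and $N+1-z$, so the level of
$\mathcal{H}_0+B_0$ near $m$ belongs to the finite chain. It is the $m$th one,
because no level crosses the circle when $z$ is reduced to zero. The derivative
bounds now give $f(B_0)=1+O(|B_0|)$ and
$f(B_0+B)=f(B_0)+L_m+O(|B|^2+|B||B_0|)$. The same argument applies to $\kappa$,
the level and $\Pi$, which proves~(\ref{local}).

The linear terms can be calculated exactly. The first-order change of
$\varphi_m$ is
$-\sum_{l\neq0}\varphi_{m+l}\langle\varphi_{m+l}|\varepsilon|\varphi_m\rangle/l$.
The addition theorem for Bessel functions gives
\begin{equation}
\langle\varphi_{m+l}|e^{iqn}|\varphi_m\rangle
=i^l\,e^{iq(m+l/2)}\,J_l\big(2z\sin(q/2)\big)\ .
\end{equation}
Using $\sum_n\varphi_{m,n}=1$ and pairing the terms $\pm l$, we obtain
\begin{subequations}
\begin{align}
L_m&=\sigma\sum_k\sqrt{2\rho_k}\;\mathrm{Re}\big[K(q_k)\,e^{i(q_km+\phi_k)}\big]\ ,
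\label{linear}\\
K(q)&=4\sum_{l=1}^\infty\frac{i^{\,l-1}}{l}\,\sin(lq/2)\,J_l\big(2z\sin(q/2)\big)\ .
\label{kernel}
\end{align}
\end{subequations}
Since $\mathcal{T}\varphi_m=\varphi_{m+1}+\varphi_{m-1}$, the expression for
$L'_m$ is~(\ref{linear}) with $K$ replaced by $K_1$, the $l=1$ term
of~(\ref{kernel}). Both kernels behave as $zq^2$ at small $q$.

Irregular states are rare when $\delta$ is small, but they might carry large
oscillator strengths. To control them we use $\|(V-E_\mu)\psi_\mu\|\leq z$ and
the Cauchy-Schwarz inequality, which give
\begin{equation}
f_\mu\leq(1+z^2)\sum_{n'}\frac{1}{1+(V_{n'}-E_\mu)^2}\ .
\end{equation}
By the min-max principle, states and sites can be paired one to one so that
$|E_\mu-V_{n(\mu)}|\leq z$. Thus $f_\mu\leq C(1+\mathcal{N}_{n(\mu)})$, where
$\mathcal{N}_n$ is the number of sites $n'$ with
$|\varepsilon_{n'}-\varepsilon_n|>|n'-n|/2$. By~(\ref{hoeffding}) each such
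event has probability at most $4\exp[-(n'-n)^2/64\sigma^2]$. Minkowski's
inequality then bounds every moment of $\mathcal{N}_n$. Combining this
with~(\ref{slope}) and the Markov and Cauchy-Schwarz inequalities, we have for
all $p,p'\geq1$
\begin{equation}
\big\langle\overline{f^p}\big\rangle\leq C\ ,\qquad
\bigg\langle\frac1N\sum_{m\ \mathrm{irregular}}(1+f_m)^p\bigg\rangle\leq C\delta^{p'}\ .
\label{irregular}
\end{equation}

\section{Finite size effects}
\label{finite}

We can now average over disorder. For regular $m$, Eq.~(\ref{local}) gives
$|g_m^2-(g_m^0+L_m)^2|\leq Cd_m(d_m+1/\ell_m)^2$. For irregular $m$ the same
inequality holds with $g_m^2$ added on the right, because $d_m>1/(8M)$. Since
$\langle L_m\rangle=0$ and $\sum_m\ell_m^{-2}\leq C$, Eqs.~(\ref{slope})
and~(\ref{irregular}) lead to
\begin{equation}
\langle v\rangle=\frac{b_N}{N}+\sigma^2\sum_{k=1}^{N/2}\rho_k|K(q_k)|^2
+O\left(\delta^3+\frac{\delta}{N}\right)\ ,\qquad b_N=\sum_m(g_m^0)^2\ .
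\label{variance}
\end{equation}
The same estimates, together with $|\kappa_m|\leq2$, show that $\langle
v^2\rangle^{1/2}$ and $\langle\overline{\kappa^2}\rangle$ are
$O(\delta^2+1/N)$. Equations~(\ref{tau}) and~(\ref{bound}) then give, for every
$\alpha$,
\begin{subequations}
\label{general}
\begin{align}
1-\langle\tau\rangle&=\langle v\rangle+O(\delta^4+N^{-2})\ ,\\
1-\langle\tau\rangle&\leq\langle D\rangle\leq C(1+W_0^2)(\delta^2+1/N)\ .
\label{generalb}
\end{align}
\end{subequations}

The first term of~(\ref{variance}) comes from the ends of the chain. The
eigenstates on the half-line are proportional to $J_{n-\epsilon_j}(z)$, where
the levels $\epsilon_j$ are the roots of $J_{-\epsilon}(z)=0$.~\cite{Stey73}
Cutting the half-line at site $N$ is a perturbation with $|B_0|=O(1/N)$ for
fixed $j$, so these states give the limit of $g_j^0$. The upper end is mapped
onto the lower one by $\psi_n\to(-1)^n\psi_{N+1-n}$. As $|g_m^0|\leq C/\ell_m$,
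dominated convergence yields
\begin{equation}
b_N\to b=\sum_{j=1}^\infty\sum_{\pm}(f_j^{\pm}-1)^2\ ,\qquad
f_j^{\pm}=\frac{\big[\sum_{n\geq1}(\pm1)^nJ_{n-\epsilon_j}(z)\big]^2}
{\sum_{n\geq1}J_{n-\epsilon_j}^2(z)}\ .
\end{equation}
The lowest state is nodeless, so $f_1^+>1$ and $b>0$.

The second term of~(\ref{variance}) comes from the bulk. It is $O(\delta^2)$,
hence $o(1/N)$ for $\alpha>2$. For $\alpha\leq2$ it reduces to a Riemann sum for
\begin{equation}
\mathcal{K}_\alpha=\int_0^\pi q^{-\alpha}|K(q)|^2\,dq\ ,
\end{equation}
which is finite and positive because $K\simeq zq^2$. Restoring the units, we
arrive at the following asymptotic equalities as $N\to\infty$:
\begin{equation}
1-\gamma\langle\tau\rangle\simeq
\begin{cases}
\dfrac{\sigma^2}{U^2}\,\dfrac{\mathcal{K}_1}{\ln N}\ , & \alpha=1\ ,\\[3mm]
\dfrac{\sigma^2}{U^2}\,\dfrac{\mathcal{K}_\alpha}{\zeta(\alpha)}
\left(\dfrac{2\pi}{N}\right)^{\alpha-1}\ , & 1<\alpha<2\ ,\\[3mm]
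\left(b+\dfrac{12\,\sigma^2\mathcal{K}_2}{\pi U^2}\right)\dfrac1N\ , & \alpha=2\ ,\\[3mm]
\dfrac bN\ , & \alpha>2\ ,
\end{cases}
\label{scaling}
\end{equation}
$\zeta$ being the Riemann zeta function. In each case the result is of order
$\delta^2+1/N$, so the two bounds in~(\ref{generalb}) match. For $\alpha\geq1$
and large $N$, therefore,
\begin{equation}
c\,\eta_N\leq\langle D\rangle\leq C(1+W_0^2)\,\eta_N\ ,\qquad
\eta_N=
\begin{cases}
1/\ln N\ , & \alpha=1\ ,\\
N^{-\min(\alpha-1,\,1)}\ , & \alpha>1\ ,
\end{cases}
\label{order}
\end{equation}
with positive constants that depend only on $z$, $\sigma$ and $\alpha$. Notice
that $D$ refers to a single chain. Typical samples decay exponentially, and not
merely their average.

The value $\alpha=2$ is thus the point above which the chain ends dominate the
correction. This confirms, for $\alpha>2$, the observation of
Ref.~\onlinecite{Diaz08} that the deviations are mainly due to the ends. The
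non-exponential curves reported there for $\alpha=1$ are also compatible
with~(\ref{order}). For $\sigma=J$ and $U=0.5J$, Eq.~(\ref{delta}) gives
$\delta\approx1.6$ at $N=250$ and $\delta\approx1.4$ at $N=1000$, still far
from the regime $\delta\ll1$. For $\alpha=4$ and $N=250$ it gives
$\delta\approx0.06$.

\section{Decay law}
\label{decay}

When the bulk dominates, $1\leq\alpha<2$, we can also find the shape of the
correction. In this section and the next, constants may depend on all the
parameters except $N$. Let $W_l^0$ be the transition rate from $\varphi_m$ to
$\varphi_{m+l}$ in the ideal WSL, and define
\begin{subequations}
\begin{align}
\Lambda(q)&=\sum_{l\neq0}W_l^0\,(1-e^{-iql})\ ,\\
F(q,t)&=K(q)\,e^{-\Lambda(q)t}+\big[W_0K_1(q)-K(q)\big]\int_0^te^{-\Lambda(q)t'}dt'\ ,\\
\chi(t)&=\sigma^2\sum_k\rho_k\,\mathrm{Re}\big[K^*(q_k)F(q_k,t)\big]\ .
\end{align}
\end{subequations}
Then, uniformly in any bounded time interval,
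\begin{equation}
\langle I(t)\rangle=e^{-t}\left[1+\chi(t)-\chi(0)-\int_0^t\chi(t')\,dt'\right]
+o(\eta_N)\ .
\label{law}
\end{equation}
The temperature enters only through $\Lambda$. For $W_0=0$ the bracket reduces
to $1-\chi(0)(2t-t^2/2)$.

To derive~(\ref{law}) we write~(\ref{master}) as $\dot p=(\mathcal{W}-f)p$ and
set $p=e^{-t}(1+h)$. The sum rule~(\ref{sumrule}) gives
\begin{equation}
\dot h=(\mathcal{W}-g)h+W_0\kappa-g\ ,\qquad h(0)=g\ .
\end{equation}
From $\Phi=\overline p+e^{-t}\,\overline{gh}=-d\overline p/dt$ we get the exact
relation
\begin{equation}
e^tI(t)=1+\frac{1}{1+v}\left[\overline{gh}(t)-\overline{gh}(0)
-\int_0^t\overline{gh}(t')\,dt'\right]\ .
\label{exact}
\end{equation}
By~(\ref{sumrule}) and~(\ref{escape}), the absolute row and column sums of
$\mathcal{W}$ are bounded. Since $g\geq-1$, we have
$\|e^{t(\mathcal{W}-g)}\|\leq e^{Ct}$ and $\|h\|_N=O(u)$. Dropping the factor
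$1/(1+v)$ in~(\ref{exact}) therefore changes the average by $O(\langle
vu\rangle)=O(\delta^3)$, where we used $1/N=o(\delta^2)$.

Let $\mathcal{W}^0$ be the relaxation operator of the ideal WSL, acting on
$N$-periodic sequences. The solution of $\dot h^0=\mathcal{W}^0h^0+W_0L'-L$
with $h^0(0)=L$ is given by~(\ref{linear}) with $K$ replaced by $F$. Hence
$\langle L_mh_m^0\rangle=\chi(t)$, and $\langle(h_m^0)^4\rangle=O(\delta^4)$
by~(\ref{hoeffding}). The difference $h-h^0$ starts from $g-L$ and evolves
under $\mathcal{W}-g$ with the source
\begin{equation}
W_0(\kappa-L')-(g-L)-gh^0+(\mathcal{W}-\mathcal{W}^0)h^0\ .
\end{equation}
We show that each term has mean square norm $o(\delta^2)$. For the first two,
Eqs.~(\ref{local}) and~(\ref{irregular}) give $O(\delta^4+1/N)$. They also give
$\langle\overline{g^4}\rangle\to0$, which settles the third by the
Cauchy-Schwarz inequality.

The squared norm of the last term is at most $C\,\overline{\beta(h^0)^2}$,
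where the $\beta_m$ are the absolute column sums of
$\mathcal{W}-\mathcal{W}^0$, which are bounded. For fixed $l$ and
$\ell_m\to\infty$, Eq.~(\ref{localc}) shows that $E_{m+l}-E_m$,
$\mathcal{I}_{m+l,m}$ and $W_{m+l,m}$ converge in probability to their ideal
values. The ideal overlaps add up to one. Thus the total overlap with the
states $|l|>l_0$ is small for large $l_0$, and so is the total rate into them,
by~(\ref{escape}). It follows that $\langle\overline{\beta^2}\rangle\to0$,
which settles the last term. Consequently
$\langle\|h-h^0\|_N^2\rangle=o(\delta^2)$ and
$\langle\overline{gh}\rangle=\chi+o(\delta^2)$, and~(\ref{law}) follows.

\section{Weakly correlated system}
\label{weak}

For $\alpha<1$, Eqs.~(\ref{variance}) and~(\ref{general}) give
$1-\langle\tau\rangle=(1-\alpha)\pi^{\alpha-1}\mathcal{K}_\alpha\sigma^2+O(\sigma^3)$
and $\langle D\rangle=O(\sigma^2)$ as $N\to\infty$. The decay is then nearly
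exponential when the disorder is weak compared to the bias. It is never exactly
so, even if the amplitude and the rate are fitted: for all $\sigma,z>0$ and
$W_0,T\geq0$,
\begin{equation}
\liminf_{N\to\infty}\ \inf_{a,\lambda>0}\ \int_0^\infty
\big|\langle I(t)\rangle-ae^{-\lambda t}\big|\,dt>0\qquad(0\leq\alpha<1)\ .
\label{nonexp}
\end{equation}
The reason is that the lifetime~(\ref{tau}) requires a rate larger than that of
the monomer, whereas a finite fraction of the excitons sits in deep traps and
decays at almost the monomer rate.

We first show that such traps have a finite density. Fix a large integer
$\Delta$. Let $\xi_j=\Delta-j$ for $0<|j|\leq\Delta$, and $\xi_j=0$ otherwise.
A site $1<m<N$ is called a \emph{trap\/} if
\begin{equation}
|\varepsilon_{m+j}-\xi_j|<(1+|j|)/8\qquad\text{for all integers }j\ .
\label{trap}
\end{equation}
Since $\max_k\rho_k\to0$, the Lindeberg central limit theorem applies. In any
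window $|j|\leq j_0$, the variables $\varepsilon_{m+j}$ converge in
distribution to centered Gaussian variables $X_j$ with covariance (see also
Ref.~\onlinecite{Pires19})
\begin{equation}
\Sigma_{jj'}=\sigma^2(1-\alpha)\pi^{\alpha-1}\int_0^\pi q^{-\alpha}\cos[q(j-j')]\,dq\ .
\end{equation}
As $q^{-\alpha}\geq\pi^{-\alpha}$, all eigenvalues of $\Sigma$ are at least
$\sigma^2(1-\alpha)$. Shifting a centered box by $\xi$ multiplies its Gaussian
probability by at least $\exp(-\xi^T\Sigma^{-1}\xi/2)$, as is seen by
symmetrizing the density under $X\to-X$. \v{S}id\'ak's
inequality~\cite{Sidak67} states that the probability of a centered box is at
least the product of the probabilities of its sides. Hence the limiting
probability of~(\ref{trap}) within the window is at least
\begin{equation}
\pi_\Delta=\exp\left[-\frac{\sum_j\xi_j^2}{2\sigma^2(1-\alpha)}\right]
\prod_{j=-\infty}^{\infty}\mathrm{Prob}\left(|X_0|<\frac{1+|j|}{8}\right)>0\ ,
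\end{equation}
whatever $j_0\geq\Delta$. By Chebyshev's inequality, the probability
that~(\ref{trap}) fails outside the window is $O(1/j_0)$ uniformly in $N$.
Choosing $j_0$ large, we conclude that the fraction $\varrho$ of traps obeys
$\langle\varrho\rangle\geq\pi_\Delta/2$ for large $N$.

Next we describe the state bound to a trap. Condition~(\ref{trap}) implies
$|V_n-V_m|\geq\Delta/2$ for all $n\neq m$, and $V_{m\pm1}-V_m=\Delta+O(1)$.
There is a level $E_\mu$ within $z$ of $V_m$. Let $\mathcal{H}'$ be the
Hamiltonian with site $m$ removed. Then $\mathcal{H}'-E_\mu$ differs from the
diagonal matrix $V_n-V_m$ by an operator of $\ell^1$ norm at most $2z$, and can
be inverted by a Neumann series. Up to normalization,
\begin{equation}
\psi_\mu=|m\rangle+\frac{z}{2\Delta}\big(|m-1\rangle+|m+1\rangle\big)+O(\Delta^{-2})\ ,
\end{equation}
with the error measured in $\ell^1$. Different traps thus bind different
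states, with $f_\mu=1+2z/\Delta+O(\Delta^{-2})$ and
$1-\mathcal{I}_{\mu\mu}=O(\Delta^{-2})$. By~(\ref{escape}), their escape rate
$\Gamma_\mu=\sum_\nu W_{\nu\mu}$ is $O(1/\Delta)$.

Three inequalities follow. First, $v\geq\varrho z^2/\Delta^2$. Fixing one large
$\Delta$ in~(\ref{tau}), we find $c>0$ such that
\begin{equation}
\langle\tau\rangle\leq1-2c
\label{area}
\end{equation}
for large $N$. Second, dropping the gain term in~(\ref{master}) gives
$p_\mu(t)\geq f_\mu e^{-(f_\mu+\Gamma_\mu)t}$. With~(\ref{escape})
and~(\ref{irregular}) this implies
\begin{equation}
\langle I(t)\rangle\geq1-Ct\ .
\label{short}
\end{equation}
Third, we choose a new $\Delta$ so large that $f_\mu+\Gamma_\mu\leq1+c/2$ for
the trapped states, and keep only their contribution to $I(t)$. The
Cauchy-Schwarz inequality gives
$\langle\varrho/(1+v)\rangle\geq\langle\varrho\rangle^2/\langle1+v\rangle$, and
$\langle v\rangle$ is bounded. Hence, for some $c'>0$, large $N$ and all $t$,
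\begin{equation}
\langle I(t)\rangle\geq c'e^{-(1+c/2)t}\ .
\label{long}
\end{equation}

Suppose now that the integral in~(\ref{nonexp}) tends to zero along a sequence
$N$, $a_N$, $\lambda_N$. Equation~(\ref{short}) forces $\liminf a_N\geq1$,
and~(\ref{area}) forces $\limsup a_N/\lambda_N\leq1-2c$. Thus, eventually,
$\lambda_N\geq1+c$ and $a_N\leq\lambda_N$, so that
$a_Ne^{-\lambda_Nt}\leq(1+c)e^{-(1+c)t}$ for $t\geq1$. On a fixed interval of
late times this lies below the right-hand side of~(\ref{long}) by an amount
independent of $N$. The contradiction proves~(\ref{nonexp}).

\section{Absorption spectrum}
\label{absorption}

The visibility of the WSL in the averaged lineshape $A(E)=N^{-1}\langle\sum_\mu
f_\mu\delta(E-E_\mu)\rangle$ is measured by its harmonics at the ladder period.
Inserting~(\ref{local}) and~(\ref{irregular}) and averaging over the phases, we
obtain for $j=1,2,\ldots$
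\begin{equation}
A_j\equiv\int A(E)\,e^{2\pi ijE}\,dE
=\prod_{k=1}^{N/2}J_0\big(2\pi j\sigma\sqrt{2\rho_k}\big)
+O\left(j\delta+\frac{j\ln N}{N}\right)\ .
\label{contrast}
\end{equation}
The product is $\langle e^{2\pi ij\varepsilon_n}\rangle$. This is the biased
counterpart of the finding of Ref.~\onlinecite{Khan19} that the spectral
function reproduces the distribution of site energies when $\alpha>1$.

The contrast of the ladder is thus set by the distribution of $\varepsilon_n$,
while the decay is governed by its steps. As $N\to\infty$, $A_j$ tends to
$\exp(-2\pi^2j^2\sigma^2)$ for $\alpha=1$. For $\alpha>1$ its limit is
$O[(j\sigma)^{-1/2}]$, owing to the first factor in~(\ref{contrast}). For
$\alpha\geq1$ and $\sigma\gg1$ all harmonics are therefore small, and yet the
decay is exponential. Each portion of the chain supports a WSL, but the random
offsets of these ladders wash out the pattern. Conversely, for $\alpha<1$ and
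$\sigma\ll1$ we have $A_1=1-O(\sigma)$ in long chains. The ladder is well
resolved, and the decay is nevertheless non-exponential.

\section{Conclusions}
\label{conclusions}

We determined when the fluorescence of a biased 1D lattice with $1/k^\alpha$
disorder decays exponentially, within the Pauli master equation. A sum rule for
the one-phonon rates reduced the problem to the fluctuations of the oscillator
strengths and of the kinetic energies of the eigenstates. In long chains the
decay approaches that of the monomer for $\alpha\geq1$, and stays at a finite
distance from every exponential for $\alpha<1$. The threshold does not depend
on the bias, the magnitude of disorder, the temperature or the relaxation rate.

The mechanism proposed in Ref.~\onlinecite{Diaz08}, namely nearly equal
oscillator strengths, is thereby established in the presence of disorder and
over a wider range of $\alpha$. It does not require a visible WSL in
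absorption. The value $\alpha=2$ separates corrections dominated by the bulk
from those dominated by the chain ends.

These results refer to the limit $N\to\infty$ at fixed $\sigma$ and $U$. The
constants are not uniform as $U\to0$, and the convergence at $\alpha=1$ is only
logarithmic. We have not determined the far tail of the decay at fixed $N$,
which may be controlled by states of very small weight.

\end{document}
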